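# Hidden Markov Polarization at Nearly Optimal Block Length

Claude

*Autonomous unpublished manuscript*

## Abstract

Guruswami, Nakkiran and Sudan gave efficient linear compression of hidden Markov sources at block lengths polynomial in the mixing time $\tau$ and in $1/\varepsilon$, where $\varepsilon$ is the gap to entropy. We show that length $\tau\log(\tau/\delta)\,\varepsilon^{-2-o(1)}$ suffices for error probability $\delta$, with near-linear time construction, compression and decompression. For $\delta\le 1/\tau$ this is optimal up to the factor $\varepsilon^{-o(1)}$, even among inefficient nonlinear schemes. The result allows side information, so it gives codes for finite-state channels that are neither additive nor symmetric.

We also remove the mixing assumption. A random linear map, chosen without knowledge of the source, compresses every finite-state source with polynomial-time decompression, and its output exceeds the best possible length by $n^{1-\Omega(1)}$. For slowly mixing sources this attains the optimal length $O(\tau\log(1/\delta)/\varepsilon^2)$.

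## 1 Introduction

We ask how long a block must be before a hidden Markov source can be compressed to within $\varepsilon$ of its entropy rate, by a linear map with efficient decompression. Linearity matters because the kernel of such a map is a code for the channel that adds the source to its input. A chain with mixing time $\tau$ produces about one independent sample every $\tau$ steps. The natural target for error probability $\delta$ is therefore
$$n=O\big(\tau\log(1/\delta)/\varepsilon^2\big),\tag{1}$$
and no scheme can do better in general (Theorem 3).

For memoryless channels this target has nearly been reached. Arıkan's polar codes [1] approach capacity at length polynomial in $1/\varepsilon$ [2, 3, 4]. Large kernels bring the length down to $\varepsilon^{-2-\alpha}$ for any $\alpha>0$. This was shown by Fazeli, Hassani, Mondelli and Vardy [5] for the erasure channel, and by Guruswami, Riazanov and Ye [6] for binary-input symmetric channels. Wang and Duursma [7] obtained gap $n^{-\rho}$ and error $\exp(-n^{\pi})$ whenever $\pi+2\rho<1$, on every discrete memoryless channel. Their result does not come with an efficient construction, and [6] asks for one.

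Much less is known with memory. Şaşoğlu and Tal [8] and Shuval and Tal [9] proved that processes with memory polarize, and a trellis version of the polar decoder was given in [10]. Shuval and Tal [11] built universal codes under mixing and forgetfulness assumptions. Reed–Muller codes were recently shown to achieve the symmetric capacity of finite-state channels [12]. These are asymptotic results.

The best finite-length bound we know of is that of Guruswami, Nakkiran and Sudan [13]. They obtain error $O(1/n^2)$ at length $\mathrm{poly}(\tau/\varepsilon)$, for sources over prime fields and for additive channels. Their scheme writes the input as a matrix, compresses each column, and sends the end of each row uncompressed so that the rows are nearly independent. The rows must then have length about $\tau/\varepsilon$. Even with ideal column codes, this approach gives length about $\tau/\varepsilon^3$.

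**Our Results.** Theorem 1 improves the main theorem of [13] as follows. Here $\ell$ is the number of states and the alphabets are fixed.

| | [13] | This paper |
|---|---|---|
| Block length | $\mathrm{poly}(\tau/\varepsilon)$ | $\tau\log(\tau/\delta)\,\varepsilon^{-2-o(1)}$ |
| Error probability | $O(1/n^2)$ | any $\delta$ |
| Preprocessing time | $\mathrm{poly}(n,\ell)$ | $\ell^3n^{1+o(1)}$ |
| Decompression time | $O(\ell^2n^{3/2})$, adaptable to exponent $1+\alpha$ | $\ell^3n^{1+o(1)}$ |
| Channels | additive | finite-state, at the uniform-input rate |

The $o(1)$ in the block length depends on neither $\tau$ nor $\delta$. At a fixed gap, the error thus decays as $\exp(-\Omega(n/\tau))$. For memoryless channels we get a randomized polynomial-time construction of codes with the gap and error of [7], which answers the question in [6] if randomization is allowed.

Theorem 4 needs no mixing, stationarity or source-dependent encoder. It implies (1) itself whenever $\tau$ exceeds a fixed polynomial in $\log(\ell/\delta)/\varepsilon$.

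We do not prove (1) in all regimes. The factor $\varepsilon^{-o(1)}$ remains for rapidly mixing sources. Removing it would give efficient codes of length $O(1/\varepsilon^2)$ for the binary symmetric channel, which to our knowledge is open. Theorem 1 also has $\log(\tau/\delta)$ in place of $\log(1/\delta)$, which matters only when $\delta>1/\tau$. Finally, we use random kernels, whereas [13] allows any fixed mixing matrix.

## 2 Definitions and Main Results

### 2.1 Notation and Definitions

Fix a prime power $q$. Entropies and $\log$ are to base $q$. The letters $C,c$ denote positive constants that depend only on $q$ and may change from line to line. We write $\mathrm{TV}$ for total variation distance, which is half the $\ell_1$ distance. Running times count arithmetic operations.

A *Markov source* has states $S_0,S_1,\ldots\in[\ell]$ and letters $(X_v,Y_v)\in\mathbb F_q^r\times\mathcal Y$. Given the past, $(X_v,Y_v,S_v)$ is drawn from a fixed distribution that depends only on $S_{v-1}$. The state $S_0$ has the stationary distribution $\pi$. The compressor sees $X$, and the decompressor sees the side information $Y$.

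The source has *mixing time* $\tau\ge1$ if, from every initial state and for every $v\ge\tau$, the law of $S_v$ is within $e^{-v/\tau}$ of $\pi$ in total variation. Its *width* is $b=r+\log|\mathcal Y|$. Its *entropy rate* is
$$h=\lim_n \tfrac1nH(X_{\le n}\mid Y_{\le n})=\inf_n \tfrac1nH(X_{\le n}\mid Y_{\le n}).$$
The sources of [13] are the case $r=b=1$.

A *finite-state channel* is a conditional law $W(y,\sigma'\mid x,\sigma)$ with input $x\in\mathbb F_q^r$, output $y$, old state $\sigma$ and new state $\sigma'$. Independent uniform inputs turn it into a Markov source, from which it takes its mixing time, width and initial distribution. Its *uniform-input rate* is $I=r-h$.

### 2.2 Main Theorems

Throughout, $\varepsilon,\delta\in(0,1/2]$ and $\xi=b/\varepsilon$.

**Theorem 1.** *There is an integer $D=D(\tau,b,\varepsilon)\le C\tau\,\xi^{2+o(1)}$ such that the following holds for every Markov source with mixing time $\tau$ and width $b$, and every $n=mD$ with $m\ge C\ln(rD/\delta)$.*

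1. *A randomized algorithm* Preprocess *takes the source and outputs a surjective linear map $A$ on $\mathbb F_q^{rn}$.*
2. Compress *computes $AX$ in time $(rn)^{1+o(1)}$.*
3. Decompress *takes $AX$ and $Y$ and outputs an estimate $\hat X$.*

*With probability at least $1-\delta$ over* Preprocess*, the map $A$ has at most $n(h+\varepsilon)$ output symbols and $\Pr[\hat X\ne X]\le\delta$. Preprocessing and decompression take time $\ell^3(rn)^{1+o(1)}$, after time $O(\ell^2q^b)$ to read the source.*

The $o(1)$ in the bound on $D$ is $O(\ln\ln\ln\xi/\ln\ln\xi)$ as $\xi\to\infty$. The shortest permitted length is $O(\tau\log(\tau/\delta)\,\xi^{2+o(1)})$.

**Theorem 2.** *With the same block lengths and running times, for every finite-state channel we can construct, encode and decode an affine code. With probability at least $1-\delta$ over the construction, the code has rate at least $I-\varepsilon$ and average error at most $\delta$.*

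*For a channel that adds the output of a Markov source over $\mathbb F_q$ with entropy rate $h$, the code can be taken linear, with rate at least $1-h-\varepsilon$ and error at most $\delta$ for every message.*

**Theorem 3.** *Let $\tau\ge1$, $\varepsilon\le1/20$ and $\delta\le10^{-3}$. There is a two-state source with mixing time $\tau$ and $b\le2$ for which every compression to at most $n(h+\varepsilon)$ symbols with error at most $\delta$ has $n\ge c\,\tau\ln(1/\delta)/\varepsilon^2$. If $\tau\ge\varepsilon^{-2}$, there is such a source without side information.*

For the next theorem, an *$\ell$-state source* is a distribution $P$ on $\mathbb F_q^n$ generated as above with $r=1$ and no side information. Its initial distribution is arbitrary, and its transition law may change at every step.

**Theorem 4.** *There is $\alpha>0$, depending only on $q$, such that the following holds for all large $n$ and all $0\le K\le n$. From $n$ and $K$ alone, one can sample in polynomial time a linear map $A$ on $\mathbb F_q^n$ with at most $K+n^{1-\alpha}$ output symbols. There is a randomized $\mathrm{poly}(n,\ell)$-time algorithm* Dec *such that, for every source $P$ with $\ell\le\exp(n^\alpha)$ states and every $z$ with $P(z)\ge q^{-K}$,*
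$$\Pr[\mathrm{Dec}(P,A,Az)=z]\ge1-\exp(-n^\alpha).$$

**Corollary 5.** *Consider a Markov source over $\mathbb F_q$ without side information, and let $h'\ge h$ be given. If $\tau\ge(\varepsilon^{-1}\log_2(\ell/\delta))^C$, then for every $n\ge C\tau\ln(1/\delta)/\varepsilon^2$ there is a randomized polynomial-time linear compression to $n(h'+\varepsilon)$ symbols with error at most $\delta$.*

By Theorem 3, this length is optimal up to a constant factor.

## 3 Overview of our construction

**Large kernels.** Apply a random invertible $k\times k$ matrix to $k$ independent symbols of conditional entropy $H$. The outputs well before position $kH$ are nearly uniform, and those well after it are nearly determined by the earlier outputs. Only about $\sqrt k$ positions stay unpolarized. Recursing leaves $n^{1/2+o(1)}$ unpolarized positions. This is the plan of [5, 6, 7], and our use of the distances of the kernel and of its dual follows [7]. We draw a fresh kernel at every use and treat it as side information, so there is no need to search for kernels suited to the source.

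**Two entropies per index.** We apply the transform to consecutive stretches of the source, with no guard intervals. Each index has an ordinary conditional entropy $H^+$, and a smaller one $H^-$ that is also conditioned on the states at the two ends of the block. State-informed parameters of this kind are due to Shuval and Tal [9]. Upper bounds on $H^+$ and lower bounds on $H^-$ both survive when blocks are merged.

The key point is that the *sum* of $H^+-H^-$ over a block is at most about $\tau$, up to a logarithm, however long the block is. Memory therefore adds about $k\tau$ unpolarized indices per level, while the existing ones multiply by about $\sqrt k$. The additions are dominated by the first level, and the exponent is unchanged.

**Labels and outer codes.** Each index carries a certificate that its entropy is within $e^{-\lambda}$ of $0$ or of $1$. We control the potential $\sum\lambda^{-1/2}$. Computing the certificates needs entropy estimates of accuracy only $1/k$, which makes preprocessing fast. We stop the recursion at a depth determined by $\xi$ alone. Each index is then protected, across $m$ blocks, by an outer code matched to its $\lambda$. This is multilevel concatenation [14], which was used with polar codes in [15].

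**Dropping the mixing assumption.** For Theorem 4 we cut the input into rows and permute them at random, as is done for oblivious channels [16]. A small sample tells the decoder the statistics of the rows. The Reed–Solomon staircase of Hassani and Urbanke [17] then spares the encoder from knowing which indices are unpredictable.

**Organization of the rest of the paper.** Section 4 gives the construction, Section 5 its analysis, and Section 6 the preprocessing. Section 7 proves Theorems 1 and 2, and Section 8 proves Theorem 4 and Corollary 5. The appendices contain the outer codes and the lower bound.

## 4 Construction

### 4.1 Compression Algorithm

The construction has a kernel size $k\ge k_0$ and a depth $t$, where $k_0\ge q$ is a sufficiently large constant. Put $\omega(j)=\lceil j/(8\log_2k)\rceil$. Call $G\in GL_k(\mathbb F_q)$ *good* if, for every $j\in[k]$:

- every nonzero $x$ with $(Gx)_{<j}=0$ has weight at least $\omega(j)$;
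- every nonzero vector spanned by the first $j$ rows has weight at least $\omega(k+1-j)$.

**Lemma 6.** *At least half of $GL_k(\mathbb F_q)$ is good.*

*Proof.* The first condition at $j$ and the second at $k+1-j$ are vacuous unless $j>8\log_2k$. There are at most $(kq)^{\omega(j)-1}\le2^{j/4}$ vectors of weight below $\omega(j)$. For uniform $G$, each nonzero one violates a given one of these two conditions with probability at most $q^{-(j-1)}$. The sum over $j$ is $O(k^{-6})$. ∎

Let $g=\lceil2\tau\ln k\rceil$ and $D_s=gk^s$. A *level-$s$ block* is a run of $D_s$ consecutive steps. It includes its entry state $S_{\rm in}$, which is the state before its first step, and its exit state $S_{\rm out}$. Its *transform* $U\in\mathbb F_q^{rD_s}$ is defined recursively.

- At level $0$, $U$ lists the symbols of $X$ in order.
- A level-$(s+1)$ block consists of $k$ level-$s$ blocks, with transforms $U^1,\dots,U^k$. For each index $i$, draw a fresh uniformly random good kernel $G_i$ and set
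$$U_{(i,j)}=\big(G_i\,(U^1_i,\dots,U^k_i)^{T}\big)_j .$$
The pairs $(i,j)$ are ordered lexicographically. We call them the *children* of $i$.

The kernels are part of the code. From now on, the side information $Y$ of a block includes all kernels used in it. Define
$$H_i^+=H(U_i\mid U_{<i},Y),\qquad H_i^-=H(U_i\mid U_{<i},Y,S_{\rm in},S_{\rm out}).$$
By stationarity these depend only on the level and the index.

A *labeling* of level $s$ gives each index a type, *low* or *high*, and a strength $\lambda_i\in[0,D_s/\tau]$. It is *valid* if $H_i^+\le e^{-\lambda_i}$ for every low index and $1-H_i^-\le e^{-\lambda_i}$ for every high index. Its *potential* is
$$\Phi=\sum_i\varphi(\lambda_i),\qquad \varphi(\lambda)=\min\{1,\lambda^{-1/2}\}.$$

The outer codes come from the next lemma, proved in Appendix A.

**Lemma 7.** *For $m\ge1$ and $0<\gamma\le1/2$ there is a surjective linear map $E_\gamma$ on $\mathbb F_q^m$ with at most $Cm\sqrt\gamma\ln(1/\gamma)$ outputs, such that any $w$ can be recovered from $E_\gamma w$ and a word within distance $\gamma m$ of $w$. Constructing the map, applying it, recovering $w$, and encoding messages into any fiber of the map each take time $m\,\mathrm{polylog}\,m$.*

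Write $D=D_t$ and $N=rD$, and let $\lambda_0\ge8$ be a large constant.

**Compress** (given a labeling of level $t$).

1. Split the $n=mD$ steps into $m$ level-$t$ blocks and compute their transforms. *Column $i$* is the vector of their $i$th symbols.
2. If $i$ is low and $\lambda_i\ge\lambda_0$, apply $E_{4/\lambda_i}$ to column $i$ and output the result. Otherwise output the whole column.

### 4.2 Fast Decompressor

**Decompress.** For $i=1,\dots,N$:

1. If column $i$ was output whole, read it.
2. Otherwise, in each block, guess the most likely value of $U_i$ given that block's $Y$ and its recovered symbols $U_{<i}$. Correct the $m$ guesses using Lemma 7.

Finally, invert the transforms.

The posteriors are computed by the trellis method of [10], adapted to large kernels. For a block with observed $y$ and $u_{<i}$, define $\ell\times\ell$ matrices
$$M_i(x)[\sigma,\sigma']=\Pr[U_{<i}=u_{<i},\,U_i=x,\,Y=y,\,S_{\rm out}=\sigma'\mid S_{\rm in}=\sigma],$$
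with the kernels held fixed. The posterior of $U_i$ is proportional to $\pi^TM_i(x)\mathbf 1$. The posterior given both end states is proportional to the corresponding entry of $M_i(x)$.

At level $0$, $M_i(x)$ is a product of one-step matrices in which the unknown symbols are summed out. Storing prefix and suffix products gives it in $O(\ell^3)$ operations per index. At higher levels,
$$M_{(i,j)}(x)=\sum_{w\in\mathbb F_q^k:\ (G_iw)_{\le j}=(u_{(i,1)},\dots,u_{(i,j-1)},\,x)}M_i^1(w_1)\cdots M_i^k(w_k).$$
Once all children of $i$ are known, we invert $G_i$ and pass the symbols to the sub-blocks. All posteriors of a level-$t$ block therefore cost $O(Ntq^k\ell^3)$ operations.

## 5 Analysis

This section proves the following theorem, and then the polarization bounds that Section 6 uses to find labelings of small potential.

**Theorem 8.** *Given a valid labeling of level $t$ with potential $\Phi$,* Compress *outputs at most $nh+Cm\Phi\ln(D/\tau)$ symbols.* Decompress *fails with probability at most $Ne^{-m}$ over the source and the kernels.*

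We use two standard facts about an $\mathbb F_q$-valued variable of conditional entropy $H$. The best guess errs with probability at most $H\ln q$. Conversely, if some guess errs with probability $p$, then $H\le C\sqrt p$ by Fano's inequality.

### 5.1 Decoupling the Blocks

**Lemma 9.** *Let $f_1,\dots,f_m\in[0,M]$ be the values of one function on $m$ consecutive level-$s$ blocks. Let $\mu=\mathbb Ef_1$ and $\eta=e^{-D_s/\tau}$.*

*(a) If all elements of $J\subseteq[m]$ have the same parity, then $\mathbb E\prod_{a\in J}f_a\le(\mu+M\eta)^{|J|}$.*

*(b) For $u\ge0$, $\ \Pr\big[\,|\sum_af_a-m\mu|\ge u+mM\eta\,\big]\le4\exp(-u^2/(8mM^2))$.*

*Proof.* Condition on everything in the blocks up to $a-2$. The entry state of block $a$ is then within $\eta$ of $\pi$, so the conditional mean of $f_a$ is within $M\eta$ of $\mu$. Part (a) follows by induction. For (b), apply Azuma's inequality separately to the odd and the even blocks. ∎

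**Lemma 10.** *At every level $s$,*
$$\sum_iH_i^-\le hD_s\qquad\text{and}\qquad\Delta_s:=\sum_i(H_i^+-H_i^-)\le C\tau b\ln(D_s/\tau).$$
*If $\ell=1$, then $\Delta_s=0$.*

*Proof.* The transform is invertible, so $\sum_iH_i^-=H(X\mid Y,S_{\rm in},S_{\rm out})$. Consecutive blocks are independent given their boundary states. Hence the conditional entropy of $m$ blocks is at least $m\sum_iH_i^-$. Letting $m\to\infty$ gives the first bound.

Similarly, $\Delta_s=I(X;S_{\rm in},S_{\rm out}\mid Y)$, which is $0$ when $\ell=1$. In general it is at most the mutual information between the letters of the block and the two states. Let $v=\lceil\tau\ln(2D_s/\tau)\rceil$. The first $v$ and last $v$ letters contribute at most $2vb$.

Let $Z$ be the remaining letters, if there are any. By mixing, $(S_{\rm in},Z,S_{\rm out})$ is within $2e^{-v/\tau}$ of $\pi\otimes\mathrm{law}(Z)\otimes\pi$. So, on average over the two states, the conditional law of $Z$ is within $4e^{-v/\tau}\le2\tau/D_s$ of its marginal law. By coupling and Fano's inequality, two distributions on a set $\Omega$ differ in entropy by at most $\mathrm{TV}\cdot\log|\Omega|+1$. Thus $I(Z;S_{\rm in},S_{\rm out})\le2\tau b+1$. ∎

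### 5.2 Proof of Theorem 8

Since $e^{-\lambda}\le\varphi(\lambda)$, validity and Lemma 10 give
$$\#\{\text{high indices}\}\le\sum_{i\text{ high}}(H_i^-+e^{-\lambda_i})\le hD+\Phi.\tag{2}$$
Each high column costs $m$ symbols. By Lemma 7 and $\lambda_i\le D/\tau$, each low column costs at most $Cm\varphi(\lambda_i)\ln(D/\tau)$. This proves the length bound.

Suppose the decompressor first fails at column $i$, and write $\lambda=\lambda_i$. Then more than $4m/\lambda$ of the guesses made from the *true* earlier symbols are wrong. So at least $w=\lceil2m/\lambda\rceil$ of them are wrong in blocks of one parity. Each guess is wrong with probability at most $e^{-\lambda}\ln q$, and $e^{-D/\tau}\le e^{-\lambda}$. By Lemma 9(a), this event has probability at most
$$\binom mw(Ce^{-\lambda})^w\le(C\lambda e^{-\lambda})^w\le e^{-\lambda w/2}\le e^{-m},$$
where we used $\lambda\ge\lambda_0$. Sum over the $N$ columns. ∎

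### 5.3 Polarization

Fix an index $i$ at level $s$, and consider the $k$ sub-blocks of a level-$(s+1)$ block. Write $G=G_i$, and put
$$V_a=U_i^a,\qquad B_a^+=(U^a_{<i},Y^a),\qquad B_a^-=(B_a^+,S^a_{\rm in},S^a_{\rm out}).$$
Let $V$ and $B^\pm$ be the corresponding $k$-tuples. The kernel $G$ is independent of them. The children of the indices before $i$ determine, and are determined by, the symbols $U^a_{<i}$. Since conditioning on the interior boundary states can only lower entropy,
$$H^+_{(i,j)}=H\big((GV)_j\mid (GV)_{<j},G,B^+\big),\qquad H^-_{(i,j)}\ge H\big((GV)_j\mid (GV)_{<j},G,B^-\big).\tag{3}$$
Let $p_a^\pm$ be the law of $V_a$ given $B_a^\pm$. Given $B^-$, the $V_a$ are independent with laws $p_a^-$. Note also that $e^{-D_s/\tau}\le k^{-2}$.

The first lemma applies to every index.

**Lemma 11.** *Let $\beta(u)=C_0\exp(-u^2/(C_0k\ln^2k))$, for a large constant $C_0$.*

*(a) If $u=j-kH_i^+\ge0$, then $H^+_{(i,j)}\le\beta(u)$.*

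*(b) If $u=kH_i^--j\ge0$, then $1-H^-_{(i,j)}\le\beta(u)$.*

*Proof.* We may assume $u\ge\sqrt k$, since otherwise $\beta(u)\ge1$. Also $u\le k$.

(a) Smooth the posteriors by setting $p_a'=(p_a^++1/k)/(1+q/k)$. Then $f_a=-\log p_a'(V_a)$ lies in $[0,\log(k+q)]$ and has mean at most $H_i^++C/k$. Consider the list
$$\mathcal L=\Big\{x\in\mathbb F_q^k:\ \prod_ap_a'(x_a)\ge q^{-(j-u/2)}\Big\}.$$
It is determined by $B^+$ and has at most $q^{j-u/2}$ elements. By Lemma 9(b), $V\notin\mathcal L$ with probability at most $C\exp(-cu^2/(k\ln^2k))$.

For $x\ne V$, Lemma 6 gives $\Pr[(Gx)_{<j}=(GV)_{<j}]\le2q^{-(j-1)}$. So another list element agrees with $(GV)_{<j}$ with probability at most $2q^{1-u/2}$. Outside these two events, $V$ is identified by $(GV)_{<j}$, $G$ and $B^+$. Fano's inequality and (3) finish the proof.

(b) Let $f_a=\min\{-\log p_a^-(V_a),\log k\}$. Since $\Pr[p_a^-(V_a)<\theta]\le q\theta$ for all $\theta$, the truncation lowers the mean by at most $C/k$. By Lemma 9(b),
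$$\eta:=\Pr\Big[\prod_ap_a^-(V_a)>q^{-j-u/2}\Big]\le C\exp(-cu^2/(k\ln^2k)).$$

We now use the argument of the leftover hash lemma [18]. Fix $B^-$, and let $\nu$ be the part of the law of $V$ on atoms of mass at most $q^{-j-u/2}$. For uniform invertible $G$, distinct vectors collide under $x\mapsto(Gx)_{\le j}$ with probability at most $q^{-j}$. Compare the image of $\nu$ with the constant vector of the same total mass. Their expected squared $\ell_2$ distance is at most $\sum_x\nu(x)^2\le q^{-j-u/2}$, so their expected $\ell_1$ distance is at most $q^{-u/4}$.

Restricting to good $G$ at most doubles expectations. Hence, given $G$ and $B^-$, the law of $(GV)_{\le j}$ is at average TV distance at most $2(\eta+q^{-u/4})$ from uniform. The law of its last coordinate, given the others, is at most twice as far from uniform on average. Any distribution $p$ on $\mathbb F_q$ satisfies $1-H(p)\le C\,\mathrm{TV}(p,\text{uniform})$. Apply (3). ∎

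The second lemma amplifies indices that are already polarized.

**Lemma 12.** *Let $\Lambda=C_1\ln k$ for a large constant $C_1$, and suppose $\Lambda\le\lambda\le D_s/\tau$.*

*(a) If $H_i^+\le e^{-\lambda}$, then $H^+_{(i,j)}\le e^{-\lambda\omega(j)/20}$.*

*(b) If $1-H_i^-\le e^{-\lambda}$, then $1-H^-_{(i,j)}\le e^{-\lambda\omega(k+1-j)/20}$.*

*Proof.* (a) Guess each $V_a$ from $B_a^+$. Then take the vector nearest to these guesses among those consistent with $(GV)_{<j}$. As $G$ is good, this recovers $V$ unless at least $\omega(j)/2$ guesses are wrong. In that case at least $w=\lceil\omega(j)/4\rceil$ are wrong in sub-blocks of one parity. By Lemma 9(a), this has probability at most $(Cke^{-\lambda})^w\le e^{-\lambda w/2}$. Fano's inequality gives $H^+_{(i,j)}\le Ce^{-\lambda w/4}\le e^{-\lambda w/5}$.

(b) Let $f_a\in[0,1]$ be the maximum of $|\mathbb E[\chi(V_a)\mid B_a^-]|^2$ over nontrivial additive characters $\chi$. Pinsker's inequality gives $\mathbb Ef_a\le Ce^{-\lambda}$.

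Fix $G$ and $B^-$. By Parseval's identity and conditional independence, the chi-squared divergence of $(GV)_{\le j}$ from uniform is at most
$$\sum_{v}\ \prod_{a:\,v_a\ne0}f_a,$$
where $v$ ranges over the nonzero vectors spanned by the first $j$ rows of $G$.

If $v$ has weight $w$, keep only the factors of the more frequent parity. By Lemma 9(a), the product then has expectation at most $(Ce^{-\lambda})^{w/2}$. There are at most $(kq)^w$ vectors of weight $w$, and only weights $w\ge\omega:=\omega(k+1-j)$ occur. The expected divergence is therefore at most
$$\sum_{w\ge\omega}(Cke^{-\lambda/2})^w\le2e^{-\lambda\omega/4}.$$
Relative entropy, measured in nats, is at most chi-squared divergence. By (3),
$$1-H^-_{(i,j)}\le j-H\big((GV)_{\le j}\mid G,B^-\big)\le Ce^{-\lambda\omega/4}\le e^{-\lambda\omega/20}.\qquad∎$$

## 6 Preprocessing

Put $\kappa=\sqrt k\ln^3k$. We take $k_0$ large enough that $\kappa\le k^{2/3}\le k/2$.

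**Theorem 13.** *For any $\zeta\in(0,1/2]$, one can compute a labeling of level $t$ that, with probability at least $1-\zeta$, is valid and satisfies*
$$\Phi\le\kappa^t\big(gr+k\max_{s<t}\Delta_s\big).$$
*This takes $N\ell^3\,t\,q^{O(k^2)}\ln(N/\zeta)\,\mathrm{polylog}(\ell q^b)$ operations after reading the source.*

*Proof.* List all good kernels by exhaustive search. For each $s<t$, sample $Ck^2\ln(N/\zeta)$ independent level-$s$ blocks with their states and kernels. Compute both posteriors of every index as in Section 4.2. The entropy of a posterior is an unbiased estimate of $H_i^\pm$ and lies in $[0,1]$. By Hoeffding's inequality, with probability at least $1-\zeta$ all the averages $\hat H_i^\pm$ are within $1/k$ of $H_i^\pm$. Assume that they are.

Let $C_2=4C_0$, and define
$$\psi(u)=\max\Big\{0,\ \frac{u^2}{C_2k\ln^2k}-C_2\Big\}\quad(u\ge0),\qquad\psi(u)=0\quad(u<0).$$
Give every level-$0$ index type high and strength $0$. Label the children of an index $i$ by one of two rules.

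- **Strong rule** ($\lambda_i\ge\Lambda$). The children inherit the type of $i$. Child $j$ gets strength $\lambda_i\omega(j)/20$ if the type is low, and $\lambda_i\omega(k+1-j)/20$ if it is high.
- **Weak rule** ($\lambda_i<\Lambda$). If $j>k\hat H_i^+$, child $j$ is low with strength $\psi(j-k\hat H_i^+)$. Otherwise it is high with strength $\psi(k\hat H_i^--j)$.

*Validity.* The strong rule multiplies strengths by at most $k$, and the weak rule gives strengths at most $k$. So the cap $D_s/\tau$ holds at every level. The strong rule preserves validity by Lemma 12.

For the weak rule, strength $0$ is always valid. If $\psi(u)>0$, then $u\ge2$, so the true distance in Lemma 11 is at least $u-1\ge u/2$. Validity follows from $\beta(u/2)\le e^{-\psi(u)}$.

*Potential.* Under the strong rule, the children of $i$ contribute at most
$$\sum_{j=1}^k\Big(\frac{\lambda_ij}{160\log_2k}\Big)^{-1/2}\le C\sqrt{k\ln k}\;\varphi(\lambda_i).$$

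Under the weak rule, at most $k(H_i^+-H_i^-)+3$ children satisfy $k\hat H_i^-<j\le k\hat H_i^+$, and each contributes $1$. For the other children, the arguments of $\psi$ lie in two progressions of step $1$ in $[0,k]$. Since $\varphi(\psi(u))\le\min\{1,C\sqrt k\ln k/u\}$, they contribute at most $C\sqrt k\ln^2k$. Also $\varphi(\lambda_i)\ge\Lambda^{-1/2}$.

Under either rule, the children of $i$ thus contribute at most
$$C\sqrt k\,\ln^{5/2}k\cdot\varphi(\lambda_i)+k(H_i^+-H_i^-).$$
Summing over $i$, the potentials of successive levels satisfy
$$\Phi_{s+1}\le\kappa\Phi_s+k\Delta_s .$$
Since $\Phi_0=gr$ and $\kappa\ge2$, the bound follows. ∎

## 7 Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Take $k=\max\{k_0,\lceil(\ln\xi)^{1/3}\rceil\}$. Preprocess computes the labeling of Theorem 13 with $\zeta=\delta/2$. It then draws the kernels of the code independently and builds the outer codes.

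We have $\tau\le g$ and $\ln(D/\tau)\le2t\ln k$. By Lemma 10 and Theorems 8 and 13, the output length exceeds $nh$ by at most
$$Cm\cdot\kappa^t\,gbk\,(t\ln k)^2=n\cdot Cbk\,(t\ln k)^2(\kappa/k)^t .$$
Choose the least $t\ge1$ for which this is at most $\varepsilon n$. Then $t=O(\ln\xi)$, and minimality gives $(k/\kappa)^t\le C\xi(\ln\xi)^{O(1)}$. Since $k/\kappa=k^{1/2-3\ln\ln k/\ln k}$,
$$D=gk^t\le C\tau\,\xi^{\,2+O(\ln\ln k/\ln k)}=C\tau\,\xi^{2+o(1)}.$$

Given a valid labeling, the error averaged over the kernels is at most $Ne^{-m}\le\delta^2/2$. By Markov's inequality, the chosen kernels give error above $\delta$ with probability at most $\delta/2$.

For the running times, note that $q^{O(k^2)}=\xi^{o(1)}$, $\ln(N/\delta)=O(m)$, $n\ge\xi^2$ and $b\le\xi$. Sampling one step of the source by binary search costs $O(b+\log \ell)=O(r\log(\ell q^b))$ operations; this is dominated by the $\ell^3$ matrix work once factors $\mathrm{polylog}(rn)$ and the one-time preparation of alias tables, which makes each sample cost $O(1)$ in time $O(\ell^2q^b)$, are taken into account. With alias tables the last factor in Theorem 13 is not needed. The bounds now follow from Section 4.2, Lemma 7 and Theorem 13. ∎

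*Proof of Theorem 2.* Apply Theorem 1, with error parameter $\delta^2/2$, to the source obtained from uniform inputs. Choose a uniformly random vector $y_0$ in the range of $A$, and take the code $\{x:Ax=y_0\}$. Its dimension is at least $n(r-h-\varepsilon)$.

A uniform codeword of this random code is a uniform vector $X$, with $y_0=AX$. So Decompress, given $y_0$ and the channel output, has error at most $\delta^2/2$ on average over $y_0$. Markov's inequality completes the error bound. To encode, place the message in the appropriate fibers of the outer maps and invert the transforms.

For an additive channel, let $A$ compress the noise $Z$ and use the code $\ker A$. The receiver computes $A(x+Z)=AZ$, recovers $Z$, and subtracts it. ∎

**Memoryless channels.** Fix a discrete memoryless channel and a capacity-achieving input distribution. Following Gallager [19], round this distribution to multiples of $q^{-r}$ and realize it as a function of a uniform element of $\mathbb F_q^r$. By continuity of entropy, $r=O(\log(1/\varepsilon))$ loses at most $\varepsilon$ in mutual information. Theorem 2 with $\tau=\ell=1$ then gives gap $2\varepsilon$ to capacity at length $\log(1/\delta)\,\varepsilon^{-2-o(1)}$, with a randomized polynomial-time construction. This covers the range $\pi+2\rho<1$ of [7].

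## 8 Compression without Mixing

### 8.1 Proof of Theorem 4

Let $\alpha$ be a small constant and put $\varepsilon=n^{-2\alpha}$. Set
$$w=\lceil\varepsilon^{-2}\rceil,\qquad Q=\lceil1/\varepsilon\rceil,\qquad\Omega=\mathbb F_q\times\{0,\dots,Q\}^q.$$
We use the transform of Section 4 with $\tau=r=1$, $k=k_0$, and $t$ such that $\varepsilon^{-6}\le k^t<k\varepsilon^{-6}$. Its length is $N=gk^t$.

We regard a distribution $W$ on $\Omega$ as a memoryless source with side information, and write $H(W)$ for its conditional entropy. Theorem 13 gives it a labeling with $\Phi\le g\kappa^t\le\varepsilon^2N$. Let $F(W)$ consist of the indices that are high or have strength below $2/\varepsilon$. By (2),
$$|F(W)|\le NH(W)+\Phi+\Phi\sqrt{2/\varepsilon}\le N(H(W)+C\varepsilon).\tag{4}$$
At every other index, the best guess errs with probability at most $e^{-2/\varepsilon}\ln q$.

Put
$$L=Nw,\quad d=\lceil\log(L+1)\rceil,\quad T=\lfloor n/(dL)\rfloor,\quad R=TdN,\quad\eta=\frac1{N|\Omega|},\quad R_0=\Big\lceil\frac1{\varepsilon\eta^2}\Big\rceil.$$
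The numbers $L$, $d$ and $R_0$ are $\varepsilon^{-O(1)}$. So for small enough $\alpha$ we have $dL+R_0w\le\varepsilon n$, $T\ge L/\varepsilon$ and $R\ge N^2$.

**The map $A$.**

1. Cut the first $Rw$ symbols of $z$ into $R$ rows of length $w$. Output the leftover symbols. Also output $R_0$ rows chosen independently and uniformly at random.
2. Permute the rows at random and split them into groups of $N$. In each group, transform each of the $w$ columns, using fresh kernels. This gives $L$ symbols per group, indexed lexicographically by (column, index).
3. Collect the groups into $T$ bundles of $d$ groups. View bundle $a$ as a sequence $c_{a,1},\dots,c_{a,L}\in\mathbb F_{q^d}$, one coordinate coming from each group.
4. Fix distinct nonzero $\theta_1,\dots,\theta_L\in\mathbb F_{q^d}$, and let $\rho=\lceil L(K/(Rw)+C_3\varepsilon)\rceil$ for a large constant $C_3$. For each diagonal $a+v=\text{const}$, output the $\rho$ sums $\sum\theta_v^{\,u}c_{a,v}$ over that diagonal, for $0\le u<\rho$.

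This map is $\mathbb F_q$-linear. Since $TdL=Rw$, its output length is at most
$$\varepsilon n+(T+L)d\rho\le K+C\varepsilon n\le K+n^{1-\alpha}.$$

**The statistics of the rows.** Fix $P$ and $z$. For row $x$, let $P_x$ be the law of that row when the source enters it in a uniformly random state. From any particular entry state, the row $z_x$ has probability at most $\ell P_x(z_x)$. Hence
$$q^{-K}\le P(z)\le\prod_{x=1}^R\ell P_x(z_x).\tag{5}$$

Let $p_{x,j}$ be the law under $P_x$ of symbol $j$, given that the earlier symbols equal those of $z_x$. It is computed by the forward algorithm. Quantize it to the vector $y_{x,j}=\lceil Qp_{x,j}(\cdot)\rceil$. Let $W_j$ be the empirical distribution of $(z_{x,j},y_{x,j})\in\Omega$ over the $R$ rows.

The vector $y_{x,j}/(Q+q)$ has total mass at most $1$ and dominates $p_{x,j}/(1+q/Q)$. Entropy is at most cross entropy, so (5) gives
$$\sum_jH(W_j)\le K/R+\log\ell+C\varepsilon w\le K/R+C\varepsilon w.\tag{6}$$

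From the sampled rows, the decoder computes empirical estimates $\hat W_j$. By Hoeffding's inequality, except with probability $2w|\Omega|e^{-2/\varepsilon}$, every atom of every $W_j$ is estimated to within $\eta$. Define the probability distribution $W_j'=(\hat W_j+\eta)/(1+1/N)$. Then, pointwise,
$$W_j\le(1+1/N)\,W_j'.\tag{7}$$
So $W'_j$ is a mixture that gives weight $N/(N+1)$ to $W_j$, and $H(W_j')\le H(W_j)+\varepsilon$.

The decoder computes each $F(W_j')$, using $\zeta=e^{-2/\varepsilon}$ in Theorem 13. Call position $(j,i)\in[L]$ *bad* if $i\in F(W_j')$. By (4) and (6), at most $\rho$ positions are bad.

**Decoding.** Process the diagonals in increasing order. When the decoder reaches $c_{a,v}$, with $v=(j,i)$, it knows all earlier entries of bundle $a$. In each group of that bundle, these determine the columns before $j$, and hence the side information $y_{x,j}$. They also give the transformed symbols of column $j$ before index $i$.

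If $v$ is not bad, the decoder makes the best guess under $W_j'$ in each of the $d$ groups. A diagonal contains each position $v$ at most once, so at most $\rho$ of its entries remain unknown. They are found by solving a Vandermonde system.

It remains to bound the chance of a wrong guess from correct earlier entries. Condition on the sample and the labelings, which are independent of the permutation and the kernels. The rows of a group are $N$ samples without replacement from $R\ge N^2$ rows. Each sequence of rows is therefore at most twice as likely as under sampling with replacement. By (7), the law of the $N$ pairs in column $j$ of a group is pointwise at most $2e\,(W_j')^{\otimes N}$.

So each guess is wrong with probability at most $Ce^{-2/\varepsilon}$. The total failure probability is at most $\mathrm{poly}(n)\,e^{-2/\varepsilon}\le\exp(-n^\alpha)$, and every step takes time $\mathrm{poly}(n,\ell)$. ∎

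Theorem 4 competes with every fixed-length compressor. Suppose some set of $q^{K_0}$ strings has probability at least $1-\delta$. Then, for $Z\sim P$,
$$\Pr[P(Z)<q^{-K}]\le\delta+q^{K_0-K}.\tag{8}$$
Taking $K=K_0+n^\alpha$ gives output length $K_0+O(n^{1-\alpha})$ and error $\delta+\exp(-\Omega(n^\alpha))$.

### 8.2 Proof of Corollary 5

Cut the source into $m=\lfloor n/w\rfloor$ blocks of $w=\lceil\tau\rceil$ steps. For block $a$, let $p_a$ be the probability of its letters and exit state given its entry state. Set
$$f_a=-\log\Big(\tfrac12p_a+\tfrac12q^{-w}/\ell\Big)\in[0,2w].$$
As in Lemma 10, the entropy of a block given its two end states is at most $wh$. So $\mathbb Ef_a\le wh+\log\ell+1\le w(h+\varepsilon/8)$.

For $a'\ge a+2$, the mean of $f_{a'}$ given the first $a$ blocks is within $2we^{-(a'-a-1)}$ of $\mathbb Ef_{a'}$. The Doob martingale of $\sum_af_a$ therefore has increments $O(w)$. By Azuma's inequality, $\sum_af_a\le n(h+\varepsilon/4)$ except with probability $\exp(-c\varepsilon^2m)\le\delta/2$.

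For each initial state, the numbers $q^{-\sum_af_a}$ sum to $1$ over all letters and boundary states of the $m$ blocks. Allowing for the leftover letters, some set of at most $\ell q^{n(h+\varepsilon/4)+w}\le q^{n(h+\varepsilon/2)}$ strings thus has probability at least $1-\delta/2$.

Apply (8) and Theorem 4 with $K=n(h'+3\varepsilon/4)$. If $K>n$, simply output the input. Since $n\ge\tau$, the hypothesis on $\tau$ ensures that $\ell\le\exp(n^\alpha)$, that $n^{1-\alpha}\le\varepsilon n/4$, and that $q^{-\varepsilon n/4}+\exp(-n^\alpha)\le\delta/2$. ∎

## Appendix A: The Outer Codes

*Proof of Lemma 7.* It suffices to give a systematic linear code of length $m$ with the stated redundancy that corrects $\gamma m$ errors. Define $E_\gamma w$ as the parity part of $w$ minus the parity computed from its information part. Each fiber is then a known translate of the code.

If $\gamma m<1$, use the whole space. If $\theta=\sqrt\gamma$ exceeds a small constant, use the zero code. Otherwise we concatenate, as in [20]. Let $d=\lceil\log m\rceil$ and $p=\lfloor\theta d\rfloor$.

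The inner code has dimension $d$ and length $d+u$, and corrects $p$ errors. If $p=0$, take $u=0$. Otherwise take $u=\lceil Cp\ln(1/\theta)\rceil\le d$. The number of words of weight below $2p$ is at most $(2eq/\theta)^{2p}<q^u$, so Varshamov's greedy procedure finds such a code. The procedure, and the construction of a syndrome table, take time $q^u\,\mathrm{poly}(d)\le m\,\mathrm{polylog}\,m$.

The outer code is a systematic Reed–Solomon code over $\mathbb F_{q^d}$, of length $M=\lfloor m/(d+u)\rfloor$ with $2\lfloor\gamma m/(p+1)\rfloor$ parity symbols. It is the zero code if this leaves no information symbols. Unused coordinates are set to zero.

An inner word is misdecoded only if it contains at least $p+1$ errors, so the outer code corrects all misdecoded words. Reed–Solomon codes can be encoded, and decoded up to half their distance, in time $M\,\mathrm{polylog}\,M$ field operations [21]. Since $p+1>\theta d$ and $d=O(\sqrt m)=O(\theta m)$, the redundancy is at most
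$$Mu+\frac{2d\gamma m}{p+1}+2d\le Cm\,\theta\ln(1/\theta).\qquad∎$$

## Appendix B: The Lower Bound

*Proof of Theorem 3.* The states are $0$ and $1$. At each step, with probability $1/\tau$, the state is redrawn uniformly. This chain has mixing time $\tau$. The letter $X_v$ is $0$ if $S_v=0$ and is uniform in $\mathbb F_q$ if $S_v=1$. The side information is $Y_v=S_v$, so $h=1/2$. We prove the bound for all $\varepsilon\le1/10$.

Given the states, $X$ is uniform on $q^{\sum_vS_v}$ strings. Whenever $\sum_vS_v>n(1/2+\varepsilon)$, any scheme therefore fails with probability at least $1/2$.

The redraws split $[n]$ into intervals of lengths $L_j$. With probability at least $1/2$, there are at most $2(1+n/\tau)$ intervals. Condition on such a split. Then
$$\sum_vS_v-\frac n2=\frac12\sum_jL_j\sigma_j,$$
where the $\sigma_j$ are independent uniform signs. Divide the intervals into at most $2+100\varepsilon^2n/\tau$ groups, each with at most $\lfloor1/(25\varepsilon^2)\rfloor$ intervals.

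A signed sum has fourth moment at most three times its squared variance. By the Paley–Zygmund inequality and symmetry, the sum over a group $J$ satisfies
$$\sum_{j\in J}L_j\sigma_j\ \ge\ \tfrac12\Big(\sum_{j\in J}L_j^2\Big)^{1/2}\ \ge\ \tfrac52\,\varepsilon\sum_{j\in J}L_j$$
with probability at least $3/32$. If this holds for all groups, then $\sum_vS_v>n(1/2+\varepsilon)$. Hence
$$\delta\ge\tfrac14\,(3/32)^{2+100\varepsilon^2n/\tau},$$
which for $\delta\le10^{-3}$ gives $n\ge c\,\tau\ln(1/\delta)/\varepsilon^2$.

Now withhold $Y$, and suppose $\tau\ge\varepsilon^{-2}$ and $\varepsilon\le1/20$. The entropy rate of $X$ is at most $1/2$ plus that of the states. The latter is at most the binary entropy of $1/(2\tau)$, which is below $\varepsilon$. A scheme with gap $\varepsilon$ for this source is thus a scheme with gap $2\varepsilon$ for the previous one, and the bound above applies. ∎
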